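# Reputation Systems: How Much Monotonicity Does Transitivity Allow?

Claude

*Autonomous unpublished manuscript*

## Abstract

Tennenholtz proved that no rule for ranking agents by their feedbacks on one another satisfies generality, transitivity and weak monotonicity. We determine the size of this conflict. For positive feedbacks, we construct strongly connected graphs with $n$ agents in which every transitive ranking violates weak monotonicity on all but $O(n^{8/5})$ pairs of agents. This is optimal: a polynomial-time transitive rule satisfies weak monotonicity on $\Omega(n^{8/5})$ pairs of every graph. We also show that it is NP-hard to distinguish graphs in which the two postulates are fully compatible from graphs in which only $O(n^{8/5})$ pairs can be saved. Thus our rule is optimal up to a constant factor even on compatible graphs, unless P = NP. For negative feedbacks the number of pairs that can be guaranteed is $\Theta(n^{3/2})$, and when both kinds of feedback are present it is $\Theta(n^{4/3})$.

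## 1 Introduction

A reputation system ranks a set of agents according to the feedbacks they give each other, as when web pages are ranked by their links or traders by their complaints. It differs from the classical social choice setting (Arrow 1963) in that the voters are also the candidates, so the weight of a vote depends on the ranking being computed. Tennenholtz (2004) initiated the axiomatic study of such systems with three postulates. For positive feedbacks they read informally as follows.

**Generality:** Every graph of feedbacks receives a ranking.

**Transitivity:** An agent whose supporters match those of another agent one for one, with something to spare, is ranked higher.

**Weak Monotonicity:** In all other cases, $u$ may be ranked above $v$ only if some supporter of $u$ is ranked above some supporter of $v$.

His main theorem states that the three postulates are incompatible. Its proof exhibits a graph with four agents in which every transitive ranking violates weak monotonicity on at least one pair. This leaves room for two hopes. A transitive rule might satisfy weak monotonicity on most pairs of agents. Alternatively, an efficient rule might satisfy both postulates on every graph that permits it.

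We show that both hopes fail, and we find the order of what can be achieved. Say that a ranking *respects* a pair of agents if weak monotonicity holds for that pair. Among the $\binom n2$ pairs, the number that a transitive rule can guarantee to respect is as follows.

| Feedbacks | Respected pairs in the worst case |
|---|---|
| positive | $\Theta(n^{8/5})$ |
| negative | $\Theta(n^{3/2})$ |
| positive and negative | $\Theta(n^{4/3})$ |

In each setting, transitivity can therefore force a violation on a $1-o(1)$ fraction of the pairs. In the positive setting this happens on strongly connected graphs. There we also prove that deciding whether the two postulates are compatible on a given graph is NP-complete, with a gap that matches our algorithm.

The closest earlier work is that of Tennenholtz (2004), who also proves impossibility for negative and mixed feedbacks, and for strongly connected graphs under a very weak form of monotonicity. Altman and Tennenholtz (2008) prove a different impossibility theorem, between transitivity and a ranked form of independence of irrelevant alternatives, which also holds on several restricted classes of graphs. Conditions close to transitivity appear as recursive monotonicity (Sadler 2022) and self-consistency (Chebotarev 2023) in the study of centrality, and as counter-transitivity in argumentation (Amgoud & Ben-Naim 2013; Bonzon *et al.* 2016). We know of no earlier bound on the number of pairs that must violate weak monotonicity, and of no result on the complexity of satisfying it together with transitivity.

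Section 2 fixes the definitions. Sections 3 and 4 prove the impossibility and possibility results for positive feedbacks. Sections 5 and 6 treat negative and mixed feedbacks. Section 7 gives the sharp constant for very weak monotonicity.

## 2 The Setting and Postulates

A positive reputation setting is a directed graph $G=(V,E)$ without self-loops, with $n=|V|$ agents. The *support* of $v$ is $R(v)=\{u:(u,v)\in E\}$, and $d(v)=|R(v)|$ is its *degree*. A *ranking* is a total preorder $\ge$ on $V$, with strict part $>$ and indifference $\sim$. A *rule* assigns a ranking to every graph, so generality is built into the term. All asymptotic statements concern sufficiently large $n$.

A set of agents is *tied* if all its members have the same rank. For sets $A,B$, we write $A\le B$ if $a\le b$ for all $a\in A$ and $b\in B$, and we define $A<B$ likewise.

We write $A\succeq B$ if there is an injection $f:B\to A$ with $f(b)\ge b$ for all $b\in B$. If in addition $f$ is not onto, or $f(b)>b$ for some $b$, then $A$ is *more important* than $B$, written $A\succ B$. Sorting the two sets shows that $A\succeq B$ holds exactly when, for every agent $t$, the set $A$ has at least as many members ranked $\ge t$ as $B$ has. Moreover, $A\succ B$ holds exactly when $A\succeq B$ and $B\not\succeq A$. Hence members of equal rank can be cancelled from the two sides of a comparison. We write $A\approx B$ if $A\succeq B$ and $B\succeq A$.

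The postulates of Tennenholtz (2004) are the following.

- Transitivity [T]: If $R(u)\succ R(v)$, then $u>v$.
- Weak Monotonicity [M]: If $u>v$ and $R(u)\not\succ R(v)$, then $a>b$ for some $a\in R(u)$ and $b\in R(v)$.

Accordingly, $(u,v)$ is a *violation* if
$$u>v,\qquad R(u)\not\succ R(v),\qquad R(u)\le R(v).$$
An unordered pair of distinct agents is *violated* if one of its two orderings is a violation, and *respected* otherwise. Tied pairs are always respected.

Postulate T does not require agents with equally important supports to be tied. It is natural to add this requirement:

- [T⁺]: T holds, and $R(u)\succeq R(v)$ implies $u\ge v$.

Equivalently, $u>v$ implies $R(v)\not\succeq R(u)$, and $u\sim v$ implies $R(u)\not\succ R(v)$. Our impossibility results assume only T, and the rankings we construct satisfy T⁺. The results therefore hold for either form of transitivity.

The following observation will let us force ties from T alone.

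**Lemma 1** *Let $v_t$, $t\in\mathbb Z_h$, be agents such that $v_t>v_{t'}$ always implies $v_{t+1}>v_{t'+1}$. Then these agents are tied.*

**Proof:** If $v_t>v_{t+c}$, then shifting repeatedly gives $v_t>v_{t+c}>v_{t+2c}>\dots>v_{t+hc}=v_t$, which is absurd. ∎

## 3 An Impossibility Result

In this section we prove the following two theorems, with the same absolute constant $C$.

**Theorem 1** *For every sufficiently large $n$, there is a strongly connected positive reputation setting with $n$ agents in which every ranking that satisfies T respects at most $Cn^{8/5}$ pairs.*

**Theorem 2** *Given a strongly connected positive reputation setting with $n$ agents, it is NP-hard to distinguish between the following cases:*

*(a) some ranking satisfies T⁺ and M;*

*(b) every ranking that satisfies T respects at most $Cn^{8/5}$ pairs.*

*In particular, deciding whether a graph has a ranking that satisfies T and M is NP-complete.*

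### 3.1 The construction

Most agents will belong to classes $O_1,\dots,O_k$, where each member of $O_i$ has $i$ supporters in a set $S_i$. Feedback from the classes to these sets will force $O_1<\dots<O_k$ together with $S_1>\dots>S_k$. The argument needs one strict comparison to start it, which is supplied by a separate part of the graph.

A *switch* is a graph $Z$ with two distinguished agents $z\ne z'$, where $z$ has no outgoing edges. It is *closed* if $z'>z$ in every ranking of $Z$ that satisfies T. It is *open* if $z>z'$ in some ranking of $Z$ that satisfies T⁺. For example, the graph $Z_0$ with agents $y,z,z'$ and the single edge $(y,z')$ is a closed switch.

Fix a switch $Z$ and an integer $k\ge2$. Our graph has the following agents.

- The agents of $Z$, and two agents $w,w'$.
- Agents $p_i,q_i$ for $1\le i<k$.
- Sets $S_i=\{s_{i,t}:t\in\mathbb Z_{i+1}\}$ for $1\le i\le k$, with union $S$.
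- Sets $O_i$ for $1\le i\le k$, with union $O$. The set $O_i$ contains *marked* agents $o_{i,t}$, $t\in\mathbb Z_{i+1}$. For $i<k$ it also contains an arbitrary positive number of unmarked agents, while $O_k$ contains none.

Fix an unmarked agent $g\in O_1$. Let $R_Z$ denote supports inside $Z$. The edges are specified by the supports:

$$
\begin{aligned}
R(o_{i,t})&=S_i\setminus\{s_{i,t-1}\},\\
R(o)&=S_i\setminus\{s_{i,0}\}\qquad\text{for unmarked }o\in O_i,\\
R(p_i)&=\{\text{any } i\text{ members of }S_i\}\cup\{z\},\\
R(q_i)&=\{\text{any } i\text{ members of }S_{i+1}\}\cup\{z'\},\\
R(s_{i,t})&=\big(O\setminus(\{o_{i,t}\}\cup\{o_{j,0}:j\ne i\})\big)\\
&\qquad\cup\{p_j:j<i\}\cup\{q_j:j\ge i\}\cup(Z\setminus\{z\})\cup\{w\},\\
R(w')&=(R(s_{k,0})\setminus\{z'\})\cup\{z\},\\
R(w)&=(R(w')\setminus\{w\})\cup\{w'\},\\
R(h)&=R_Z(h)\cup\{g\}\qquad\text{for }h\in Z.
\end{aligned}
$$

There are no self-loops, and every member of $O_i$ has degree $i$.

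The graph is strongly connected. Indeed, $g$ supports all of $S\cup Z\cup\{w,w'\}$, and every remaining agent has a supporter in $S$, so $g$ reaches every agent. Conversely, every agent outside $S$ supports a member of $S$, except for $z$ and $w'$, which reach $S$ along $z\to w'\to w$. The paths $s_{i,t}\to o_{i,t}\to s_{i,t'}$, for $t'\ne t$, join any two members of $S_i$. Finally, $s_{i,1}\to o_{i,1}\to s_{1,1}$ for $i\ge2$, and $s_{1,1}\to g$.

### 3.2 A closed switch

**Lemma 2** *Suppose that $Z$ is closed. In every ranking that satisfies T, any two agents from different sets among $O_1,\dots,O_k,S$ form a violated pair.*

**Proof:**

*Step 1: the switch.* The common supporter $g$ cancels in comparisons between agents of $Z$. The restriction of the ranking to $Z$ therefore satisfies T for the graph $Z$, and so $z'>z$. Also, $R(h)$ is a proper subset of $R(s)$ for all $h\in Z$ and $s\in S$. Hence $Z<S$.

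*Step 2: ties.* Suppose that $s_{i,t}>s_{i,t'}$. Then $R(o_{i,t'+1})\succ R(o_{i,t+1})$, so $o_{i,t'+1}>o_{i,t+1}$. The supports of $s_{i,t+1}$ and $s_{i,t'+1}$ differ only in that the first contains $o_{i,t'+1}$ where the second contains $o_{i,t+1}$. Hence $s_{i,t+1}>s_{i,t'+1}$. By Lemma 1, $S_i$ is tied.

The marked agents of $O_i$ are tied as well, since $o_{i,t}>o_{i,t'}$ would give $s_{i,t'}>s_{i,t}$.

*Step 3: the order of the sets $S_i$.* Let $s\in S_i$ and $s'\in S_{i+1}$. Each of $R(s)$ and $R(s')$ omits exactly one marked agent from each $O_j$. By Step 2, cancellation leaves only $q_i$ in $R(s)$ and $p_i$ in $R(s')$. Thus
$$q_i>p_i\ \Longrightarrow\ S_i>S_{i+1},\qquad\qquad p_i>q_i\ \Longrightarrow\ S_{i+1}>S_i. \tag{1}$$
If $S_{i+1}\ge S_i$, then $z'>z$ gives $R(q_i)\succ R(p_i)$. Then $q_i>p_i$, and (1) gives a contradiction. Therefore
$$S_1>S_2>\dots>S_k,$$
and the second implication in (1) shows that $p_i\le q_i$ for all $i<k$.

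*Step 4: the order of the sets $O_i$.* Since $S_i$ is tied, $R(p_i)\succ R(o)$ for all $o\in O_i$. Since $S_{i+1}$ is tied and lies above $z'$, we have $R(o)\succ R(q_i)$ for all $o\in O_{i+1}$. Hence
$$O_i<p_i\le q_i<O_{i+1}\qquad(1\le i<k).$$

*Step 5: all supporters of $S$ lie below $S$.* The sets $O_k$ and $S_k$ are tied. The support of $s\in S_k$ contains $k$ members of $O_k$ and further agents, whereas the support of $o\in O_k$ consists of $k$ members of $S_k$. So $O_k\ge S_k$ would give $R(s)\succ R(o)$ and $s>o$, a contradiction. Hence $O_k<S_k$, and by Step 4 all of $O$ and all $p_i,q_i$ lie below $S_k$.

If one of $w,w'$ were ranked above the other, the lower one would have the more important support. So $w\sim w'$. Since $z'>z$, we have $R(s_{k,0})\succ R(w')$, and therefore $w<S_k$. Together with Step 1, this gives $R(s)<S$ for every $s\in S$.

*Step 6: violations.* Let $v\in O_i$, and let $u\in S$ or $u\in O_j$ with $j>i$. We have shown that $u>v$ and $R(u)<R(v)$. As $R(v)$ is nonempty, $R(u)\not\succ R(v)$. So $(u,v)$ is a violation. ∎

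For large $n$ and a switch with $|Z|\le n^{2/5}$, let $G_n(Z)$ be the above graph with $k=\lfloor n^{2/5}\rfloor$, where $O_1,\dots,O_{k-1}$ are as equal in size as possible and there are $n$ agents in total. This is possible because the other agents number $O(k^2)=O(n^{4/5})$, so each of these sets has size $\Theta(n^{3/5})$, which exceeds $k+2$.

**Proof of Theorem 1:** Let $Z$ be any closed switch with $|Z|\le n^{2/5}$, such as $Z_0$, and consider a ranking of $G_n(Z)$ that satisfies T. By Lemma 2, a respected pair is of one of three kinds:

- It lies inside $S$. There are $O(k^4)=O(n^{8/5})$ such pairs.
- It lies inside some $O_i$. There are $O(k\cdot n^{6/5})=O(n^{8/5})$ such pairs.
- It contains one of the $O(k)$ agents outside $S\cup O$. There are $O(n^{7/5})$ such pairs.

The implied constants do not depend on $Z$. ∎

### 3.3 An open switch

**Lemma 3** *If $Z$ is open, then the graph of Section 3.1 has a ranking that satisfies T⁺ and M.*

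**Proof:** Tie each $S_i$ and each $O_i$, and arrange the agents in three parts, one above the other:

- the top part, $S_1<S_2<\dots<S_k<w\sim w'$;
- the middle part, $O_1<q_1<p_1<O_2<\dots<q_{k-1}<p_{k-1}<O_k$;
- the bottom part $Z$, with a ranking that satisfies T⁺ in $Z$ and has $z>z'$.

*Different parts.* The highest supporter of an agent is $w$ or $w'$ in the top part, a member of $S$ in the middle part, and $g$ in the bottom part. So if $u$ is in a higher part than $v$, then some supporter of $u$ lies above the whole nonempty set $R(v)$. Both postulates hold for such pairs.

*The top part.* Members of the same $S_i$ have equally important supports. Since $p_i>q_i$, those of $S_{i+1}$ have more important supports than those of $S_i$. Since $z>z'$ and $w\sim w'$, we have $R(w)\approx R(w')\succ R(s_{k,0})$. The ranking thus coincides with the comparison of supports, and both postulates hold.

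*The middle part.* Tied agents have equally important supports. Let $u>v$. Either $d(u)>d(v)$, or both agents have degree $i+1$ and belong to $\{q_i,p_i\}\cup O_{i+1}$ for some $i$. In the latter case, the lowest supporter of $u$ is above the lowest supporter of $v$, because $z'<z<S_{i+1}$. In both cases $R(v)\not\succeq R(u)$, so T⁺ holds.

For M, if $v$ is some $p_i$ or $q_i$, then $u$ has a supporter in $S$, which is above $z$ and $z'$. If $v\in O_i$, then either $u=p_i$ and $R(u)\succ R(v)$, or $u$ has a supporter in some $S_j$ with $j>i$.

*The bottom part.* Cancelling $g$ shows that T⁺ holds. Let $u>v$. Then $R_Z(v)\not\succeq R_Z(u)$, so $R_Z(u)\neq\emptyset$. If $R_Z(v)=\emptyset$, then $R(u)\succ R(v)$. Otherwise $g\in R(u)$ is above a member of $R(v)$. So M holds. ∎

### 3.4 Encoding satisfiability

Let $\Phi$ be a 3-CNF formula with $\nu$ variables and at least one clause, in which each clause involves three distinct variables. Deciding satisfiability of such formulas is NP-complete (Garey & Johnson 1979).

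**Lemma 4** *One can construct in polynomial time a switch $Z_\Phi$ that is open if $\Phi$ is satisfiable and closed otherwise.*

**Proof:** Enumerate the literals as $\ell_1,\dots,\ell_{2\nu}$, and let $\bar\ell$ denote the negation of $\ell$. The switch has five layers.

1. Agents $y_1,\dots,y_{4\nu}$, with $R(y_1)=\emptyset$ and $R(y_{j+1})=\{y_j\}$.
2. The literals, with $R(\ell_j)=\{y_j,\,y_{4\nu+1-j}\}$.
3. Agents $a_\ell,b_\ell$ for each literal $\ell$, with $R(a_\ell)=\{\ell\}$ and $R(b_\ell)=\{\bar\ell,y_1\}$.
4. An agent $e$, supported by all the $a_\ell$, and the clauses $c$, with $R(c)=\{a_\ell:\ell\notin c\}\cup\{b_\ell:\ell\in c\}$.
5. The agents $z$ and $z'$, where $R(z)=\{e\}$ and $R(z')$ is the set of all clauses.

Suppose that $\Phi$ is unsatisfiable, and take any ranking that satisfies T. Declare a variable $x$ true if $x>\bar x$, and false otherwise. Every false literal $\ell$ then satisfies $\bar\ell\ge\ell$, and hence $b_\ell>a_\ell$. Some clause $c$ has only false literals. For this clause $R(c)\succ R(e)$, so $c>e$. Consequently $R(z')\succ R(z)$ and $z'>z$. The switch is closed.

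Now fix a satisfying assignment. Rank the layers one above the other, with layer 1 lowest. If $u$ is in a higher layer than $v$, then $R(v)\not\succeq R(u)$. For $u$ in layer 2 this holds because $d(u)>d(v)$. For $u$ in a later layer, $u$ has a supporter in the preceding layer, and this supporter is above all of $R(v)$. It remains to rank each layer in accordance with T⁺.

In layer 1, put $y_1<\dots<y_{4\nu}$.

In layer 2 the supports are pairwise incomparable, because $y_j<y_{j'}<y_{4\nu+1-j'}<y_{4\nu+1-j}$ for $j<j'\le2\nu$. So any order is allowed. Order the literals by variable, and place the true literal of each variable just above its false literal.

In layer 3, order the agents by the rank of their supporter in layer 2. Of two agents that share this supporter, place the one of degree 2 higher. This agrees with T⁺. For a variable with true literal $\ell$, its four agents are then consecutive, in the order
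$$a_{\bar\ell}<b_\ell<a_\ell<b_{\bar\ell}.$$

Let $c$ be a clause, and let $\ell$ be a true literal of $c$. The set $R(c)$ arises from $R(e)$ by three replacements. Replacing $a_\ell$ by $b_\ell$ reduces by one the number of members ranked $\ge a_\ell$. The other two replacements concern other variables and do not change this number. Hence $R(c)\not\succeq R(e)$.

We may therefore put $e$ alone at the top of layer 4. Below it, order the clauses by the sum of the positions of their supporters, counted from the bottom. This agrees with T⁺. Finally, all clauses are below $e$, so $R(z')\not\succeq R(z)$, and we may put $z>z'$. The switch is open. ∎

**Proof of Theorem 2:** Given $\Phi$, construct $G_n(Z_\Phi)$, where $n$ is the larger of $|Z_\Phi|^3$ and a sufficiently large constant. If $\Phi$ is satisfiable, Lemmas 3 and 4 give (a). Otherwise, Lemma 4 and the proof of Theorem 1 give (b), which excludes a ranking satisfying T and M because $Cn^{8/5}<\binom n2$. Membership in NP holds since T and M can be checked in polynomial time for a given ranking. ∎

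## 4 A Possibility Result

We now show that the exponent $8/5$ in Theorems 1 and 2 cannot be lowered.

**Theorem 3** *There is a polynomial-time rule that satisfies T⁺ and respects $\Omega(n^{8/5})$ pairs in every positive reputation setting with $n$ agents.*

We use Turán's theorem (Turán 1941) in the following form: if a set of $N$ agents contains no $\omega+1$ agents whose pairs are all violated, then it contains at least $N^2/(2\omega)-N/2$ respected pairs. We also need two lemmas.

**Lemma 5** *In a ranking that satisfies T⁺, every violation $(u,v)$ has $d(u)>d(v)$.*

**Proof:** If $R(u)\le R(v)$ and $d(u)\le d(v)$, then $R(v)\succeq R(u)$, and so $v\ge u$. ∎

**Lemma 6** *Let $A_1,\dots,A_h$ be sets of agents of strictly decreasing sizes, with $A_i\le A_j$ and $A_i\not\succ A_j$ whenever $i<j$. Then their union has at least $h(h-1)/6$ members.*

**Proof:** Suppose that an agent $a$ belongs to four of the sets. Every member of the two middle sets is then tied with $a$. The earlier of these two sets is larger, and hence more important, which is a contradiction. So each agent belongs to at most three sets. The sizes sum to at least $h(h-1)/2$. ∎

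**Proof of Theorem 3:** Let $m(v)$ be the largest degree of a supporter of $v$, with $m(v)=-1$ if $R(v)=\emptyset$. Write $[\,\cdot\,]$ for the indicator of a condition, and put $\varepsilon=1/(10n)$. The rule is as follows.

1. For each $j\in\{0,\dots,n-1\}$, let
$$\kappa_j(v)=2n\,[d(v)\ge j]+n\,[m(v)\ge j]+d(v).$$
2. Solve the linear system
$$x(v)=\kappa_j(v)+\varepsilon\operatorname*{avg}_{u\in R(v)}x(u)\qquad(v\in V),$$
where an empty average is $0$. Let $\pi_j$ rank the agents by $x$, with larger scores ranked higher.
3. Output a ranking $\pi_j$ that respects the largest number of pairs.

The score is a variant of the index of Katz (1953). As in the algorithm of Tennenholtz (2004), the ranking $\pi_0$ gives priority to degrees.

The right-hand side of the system is a contraction in the maximum norm, and it maps $[0,5n]^V$ into itself. So the system has a unique solution, which can be computed in polynomial time, and the averaging term lies in $[0,1/2]$. Thus $\kappa_j(u)>\kappa_j(v)$ implies $u>v$ in $\pi_j$. In particular, $\pi_j$ ranks all agents of degree at least $j$ above all other agents, and $\pi_0$ always ranks a larger degree higher.

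*Each $\pi_j$ satisfies T⁺.* Suppose that $R(u)\succeq R(v)$. Then $d(u)\ge d(v)$. If $v$ has a supporter of degree at least $j$, then $u$ has a supporter ranked at least as high, whose degree is therefore also at least $j$. So each term of $\kappa_j(u)$ is at least the corresponding term of $\kappa_j(v)$. If $d(u)>d(v)$, we get $u>v$. If $d(u)=d(v)$, the average over $R(u)$ is at least the average over $R(v)$, and strictly so if $R(u)\succ R(v)$. This proves T⁺.

It remains to find one $\pi_j$ that respects enough pairs.

*Case 1: each value of $m$ is taken by fewer than $n/8$ agents.* Observe that $\pi_j$ respects $\{u,v\}$ whenever
$$m(u)\ge j>m(v)\qquad\text{and}\qquad\big(d(u)\ge j\ \text{ or }\ d(v)<j\big). \tag{2}$$
Indeed, (2) gives $\kappa_j(u)>\kappa_j(v)$, and $u$ has a supporter above all of $R(v)$. If $R(v)$ is empty, then $R(u)\succ R(v)$.

Let $j_1$ be the smallest integer for which $L=\{v:m(v)<j_1\}$ has at least $n/4$ members. Let $j_2$ be the largest integer for which $U=\{v:m(v)\ge j_2\}$ has at least $n/4$ members. Both sets have fewer than $3n/8$ members. Hence $0\le j_1<j_2\le n-1$, and more than $n/4$ agents $t$ satisfy $j_1\le m(t)<j_2$.

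Consider such an agent $t$. If $d(t)\ge j_1$, then by (2) the ranking $\pi_{j_1}$ respects all pairs formed by $t$ and a member of $L$. Otherwise $d(t)<j_2$, and $\pi_{j_2}$ respects all pairs formed by $t$ and a member of $U$. One of these two rankings therefore respects at least $(n/8)(n/4)$ pairs.

*Case 2: some set $W=\{v:m(v)=\mu\}$ has at least $n/8$ members.* We use $\pi_0$. By Lemma 5, all pairs of equal degree are respected. If $\mu=-1$, this covers all pairs in $W$, and we are done. Otherwise, let $D$ be the set of agents of degree $\mu$. If $|D|\ge n^{4/5}$, the pairs inside $D$ suffice. So assume that $|D|<n^{4/5}$.

Let $u_1>\dots>u_\omega$ be members of $W$ all of whose pairs are violated. The agent $u_1$ has a supporter of degree $\mu$. For $i\ge2$, every member of $R(u_i)$ is ranked at least as high as this supporter, and so has degree at least $\mu$. As $m(u_i)=\mu$, it follows that $R(u_i)\subseteq D$.

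By Lemma 5, the sets $R(u_2),\dots,R(u_\omega)$ satisfy the hypotheses of Lemma 6. Hence $(\omega-1)(\omega-2)\le6|D|$, and $\omega=O(n^{2/5})$. By Turán's theorem, $W$ contains $\Omega(n^2/n^{2/5})=\Omega(n^{8/5})$ respected pairs. ∎

Theorem 1 shows that no transitive rule has a guarantee of higher order. Theorem 2 shows that, unless P = NP, no polynomial-time transitive rule has a guarantee of higher order even on those strongly connected graphs where all pairs can be respected.

## 5 Reputation systems with negative feedbacks

Now $R(v)$ is the set of agents who complain about $v$, and $A\succ B$ is read as "$A$ is more reliable than $B$". The postulates of Tennenholtz (2004) become the following.

- [BT]: If $R(u)\succ R(v)$, then $u<v$.
- [BM]: If $u<v$ and $R(u)\not\succ R(v)$, then $a>b$ for some $a\in R(u)$ and $b\in R(v)$.

A violation is now a pair $(u,v)$ with $u<v$, $R(u)\not\succ R(v)$ and $R(u)\le R(v)$. Postulate BT⁺ adds to BT that $R(u)\succeq R(v)$ implies $u\le v$.

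**Theorem 4** *For every large $n$, there is a negative reputation setting with $n$ agents in which every ranking that satisfies BT respects $O(n^{3/2})$ pairs. There is a polynomial-time rule that satisfies BT⁺ and always respects $\Omega(n^{3/2})$ pairs.*

**Proof:** For $d\ge1$, define a block $V_d=\{v_t:t\in\mathbb Z_{3(d+1)}\}$. Divide it into layers $X_a$, $a\in\mathbb Z_3$, according to $t \bmod 3$. For $v_t\in X_a$, put
$$R(v_{t+1})=X_a\setminus\{v_t\}.$$
Every agent of the block has degree $d$. Take the disjoint union of $V_1,\dots,V_k$, with $k$ as large as possible subject to having at most $n$ agents, and add isolated agents to reach $n$. Then $k=\Theta(\sqrt n)$, and there are $O(\sqrt n)$ isolated agents.

Consider a ranking that satisfies BT. If $v_t>v_{t'}$ are in the same layer of a block, then $R(v_{t'+1})\succ R(v_{t+1})$, so $v_{t+1}>v_{t'+1}$. Applying this three times gives $v_{t+3}>v_{t'+3}$. By Lemma 1, each layer is tied. Next, $X_a>X_b$ implies $X_{a+1}<X_{b+1}$, and three applications give the contradiction $X_a<X_b$. So each block is tied.

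Let $u\in V_d$ and $v\in V_{d'}$ with $d>d'$. If $u\ge v$, then $R(u)\succ R(v)$, contrary to BT. So $u<v$. Then $R(u)<R(v)$, and $(u,v)$ is a violation. Only pairs inside a block and pairs containing an isolated agent can be respected, and there are $O(k^3+n\sqrt n)=O(n^{3/2})$ of them.

For the second statement, rank the agents by the solution of
$$x(v)=-d(v)-\varepsilon\operatorname*{avg}_{u\in R(v)}x(u),\qquad\varepsilon=1/(10n).$$
The right-hand side is a contraction of $[-2n,2n]^V$, on which the averaging term has absolute value at most $1/5$. So a larger degree gives a lower rank, and among agents of equal degree a larger average gives a lower rank. This proves BT⁺.

A violation $(u,v)$ has $d(u)>d(v)$, since otherwise $R(v)\succeq R(u)$ and $v\le u$. If all pairs among $u_1<\dots<u_\omega$ are violated, then Lemma 6 applies to $R(u_1),\dots,R(u_\omega)$ and gives $\omega=O(\sqrt n)$. Turán's theorem yields $\Omega(n^{3/2})$ respected pairs. ∎

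## 6 Reputation systems with both positive and negative feedbacks

Each agent $v$ now has a set $R_g(v)$ of supporters and a set $R_b(v)$ of complainers, of sizes $d_g(v)$ and $d_b(v)$. Following Tennenholtz (2004), the feedback on $u$ is *socially stronger* than the feedback on $v$ if
$$R_g(u)\succeq R_g(v)\quad\text{and}\quad R_b(v)\succeq R_b(u), \tag{3}$$
with at least one comparison strict. Postulate $T_c$ requires $u>v$ in this case, and $T_c^+$ adds that (3) always implies $u\ge v$. His monotonicity postulate $M_c$ is violated at $(u,v)$ exactly when $u>v$, the feedback on $u$ is not socially stronger, and
$$R_g(u)\le R_g(v)\quad\text{and}\quad R_b(v)\le R_b(u). \tag{4}$$

**Theorem 5** *For every large $n$, there is a setting with $n$ agents and both kinds of feedback in which every ranking that satisfies $T_c$ respects $O(n^{4/3})$ pairs. There is a polynomial-time rule that satisfies $T_c^+$ and always respects $\Omega(n^{4/3})$ pairs.*

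**Proof:** Choose an odd integer $\lambda=\Theta(n^{1/3})$, and let $h=\lfloor n/(\lambda+1)\rfloor-1$. Take blocks $B_1,\dots,B_h$ of size $\lambda$. Put the remaining agents in a block $B_0$, leaving one agent isolated if this is needed to make $|B_0|$ odd. Then $h+\lambda\le|B_0|=O(n^{2/3})$. Make each block a directed cycle of negative feedbacks. For $1\le a\le h$, give all members of $B_a$ the same $a$ supporters from $B_0$. Members of $B_0$ have no supporters.

Consider a ranking that satisfies $T_c$. If $u>v$ are in the same block, then the successor of $v$ on the cycle is ranked above the successor of $u$. Going once around the odd cycle gives $v>u$, a contradiction. So each block is tied.

Let $u\in B_a$ and $v\in B_{a'}$ with $a>a'$. Since $B_0$ is tied, $R_g(u)\succ R_g(v)$. If $u\le v$, then also $R_b(v)\succeq R_b(u)$, contrary to $T_c$. Hence $u>v$. Now $R_b(v)<R_b(u)$, so the feedback on $u$ is not socially stronger. Moreover (4) holds, because all supporters are tied. Thus all pairs from different blocks are violated, and at most $h\lambda^2+|B_0|^2+n=O(n^{4/3})$ pairs are respected.

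For the second statement, rank the agents by the solution of
$$x(v)=d_g(v)-d_b(v)+\varepsilon\Big(\operatorname*{avg}_{u\in R_g(v)}x(u)-\operatorname*{avg}_{u\in R_b(v)}x(u)\Big),\qquad\varepsilon=1/(10n).$$
The right-hand side is a contraction of $[-2n,2n]^V$, on which the last term has absolute value at most $2/5$. Suppose that (3) holds. If $u$ and $v$ differ in one of their two degrees, then $d_g-d_b$ is larger at $u$, and $u>v$. Otherwise, comparing the averages gives $u\ge v$, strictly if one comparison in (3) is strict. So $T_c^+$ holds.

Let the *type* of an agent record the value of $d_g-d_b$ and which of its two sets are empty. For agents of the same type, (4) implies $x(u)\le x(v)$. So pairs of the same type are respected.

Put $\theta=n^{2/3}$. If some tied set has more than $\theta$ members, its pairs suffice. Otherwise, let $K$ be a set of agents all of whose pairs are violated. Its members have distinct types, so at most $4(2\theta+1)$ of them have both degrees at most $\theta$.

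For the members of $K$ with $d_g>\theta$, the sets $R_g$ are not tied, and by (4) they form a chain under $\le$. No agent belongs to three of these sets, since the middle one would then be tied. There are therefore at most $2n/\theta$ such members. The same argument applies to the members with $d_b>\theta$. Hence $|K|=O(n^{2/3})$, and Turán's theorem yields $\Omega(n^{4/3})$ respected pairs. ∎

## 7 Discussion: strongly connected systems and very weak monotonicity

Tennenholtz (2004) considered two ways of softening the conflict for positive feedbacks. The first is to admit only strongly connected graphs. Theorems 1–3 show that this restriction does not change the order of the guarantee.

The second is to impose monotonicity only when the higher agent does not have many more supporters. For an integer $r\ge0$, let $\mathrm{VWM}_r$ forbid only the violations $(u,v)$ with $d(u)\le d(v)+r$. His very weak monotonicity is $\mathrm{VWM}_1$, and he showed that it is incompatible with T on strongly connected graphs. By Lemma 5, every ranking that satisfies T⁺ satisfies $\mathrm{VWM}_0$. For all other $r$, our construction gives the sharp constant.

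**Theorem 6** *Fix $r\ge1$. For every large $n$, there is a strongly connected positive reputation setting with $n$ agents in which every ranking that satisfies T violates $\mathrm{VWM}_r$ on at least*
$$\frac r{r+1}\cdot\frac{n^2}2-O_r(n)$$
*pairs. In any setting with $n$ agents, every ranking that satisfies T⁺ violates $\mathrm{VWM}_r$ on at most $\frac r{r+1}\cdot\frac{n^2}2$ pairs.*

**Proof:** Use the graph of Section 3.1 with the switch $Z_0$ and $k=r+2$, making $O_1,\dots,O_{r+1}$ as equal in size as possible. These sets contain all but $O_r(1)$ agents, and their degrees differ by at most $r$. By Lemma 2, any two agents from different sets among them form a violated pair. This proves the first statement.

For the second, Lemma 5 shows that a violation of $\mathrm{VWM}_r$ has $1\le d(u)-d(v)\le r$. The degrees modulo $r+1$ therefore give a proper colouring, with $r+1$ colours, of the graph formed by these pairs. Such a graph has at most $\frac r{r+1}\cdot\frac{n^2}2$ edges. ∎

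In particular, transitivity can force even very weak monotonicity to fail on asymptotically half of all pairs, and one half is optimal.

## 8 Conclusion

Quantitative versions of Arrow's theorem (Kalai 2002; Mossel 2012; Keller 2012) ask how often a paradox must occur when preferences are random. We have asked a related worst-case question about the impossibility theorem of Tennenholtz (2004): on how many pairs of agents must monotonicity fail? The answer is almost all of them. The number of pairs that can be saved has a different exponent in each of the three feedback settings, and in each setting an efficient rule attains the optimal order.

We have not determined the leading constants in Theorems 1 and 3–5. Strong connectivity and NP-hardness were established only for positive feedbacks. Whether the exponents $3/2$ and $4/3$ change on strongly connected graphs remains open.
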